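\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A short proof of global well-posedness with vacuum]{Global small solutions of the full compressible Navier--Stokes equations with vacuum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jinkai Li: the heat conductive compressible Navier--Stokes equations in $\mathbb R^3$, with vacuum far field and possibly infinite mass, have a unique global strong solution when a scaling invariant quantity of the data is small. After a rescaling, the proof needs only one decreasing energy and one pointwise bound for the density along particle paths. Li's assumption $2\mu>\lambda$ is not used, so the later improvement by Wen is obtained as well.
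\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of a viscous, heat conductive ideal gas in $\mathbb R^3$. Its density $\rho\ge0$, velocity $u$, and temperature $\theta\ge0$ satisfy
\begin{gather}
\rho_t+\dv(\rho u)=0,\label{mass}\\
\rho\dot u-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla p=0,\label{mom}\\
c_v\rho\dot\theta+p\dv u-\kappa\Delta\theta=\mathcal Q(\nabla u),\label{temp}
\end{gather}
where $\dot f=f_t+u\cdot\nabla f$ is the material derivative and
$$
p=R\rho\theta,\qquad \mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2 .
$$
The constants $R$, $\kappa$, and $c_v=R/(\gamma-1)$ are positive. On the viscosities we impose only
$$
\mu>0,\qquad 2\mu+3\lambda\ge0 .
$$
In particular, $\mu+\lambda>0$ and $\mathcal Q\ge0$.

For densities bounded away from zero, local solutions go back to Nash \cite{Nash}, and global solutions near a constant state to Matsumura--Nishida \cite{MN}. When vacuum is allowed, the theory of large weak solutions is developed in the books of Lions \cite{Lions} and Feireisl \cite{Fei}, and local strong solutions of \eqref{mass}--\eqref{temp} were constructed by Cho--Kim \cite{CK}. Global classical solutions with vacuum and small energy were obtained by Huang--Li--Xin \cite{HLX} for isentropic flows, and by Huang--Li \cite{HL18} for the full system with non-vacuum far field. Wen--Zhu \cite{WZ} treated the vacuum far field when the mass is small.

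Li \cite{Li} found a smallness condition which is scaling invariant and allows infinite mass. Assuming $2\mu>\lambda$, he proved global well-posedness if
$$
\mathscr N_0=\bar\rho\big(\|\rho_0\|_3+\bar\rho^2\|\sqrt{\rho_0}u_0\|_2^2\big)\big(\|\nabla u_0\|_2^2+\bar\rho\|\sqrt{\rho_0}E_0\|_2^2\big)
$$
lies below a threshold determined by the coefficients of the system. Here $\rho_0\le\bar\rho$ and $E_0=\frac12|u_0|^2+c_v\theta_0$. Wen \cite{Wen} removed the condition $2\mu>\lambda$ and replaced $E_0$ by $\theta_0$. Using time-weighted estimates, Xu--Zhong \cite{XZ} obtained a condition with explicit dependence on the coefficients; their quantity involves the total mass. Our purpose is to give a short proof of Li's theorem, in the improved form due to Wen.

All function spaces and spatial integrals are taken over $\mathbb R^3$, and $\|\cdot\|_r$ is the norm of $L^r$. We write
$$
D^{k,r}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^r\},\quad D^k=D^{k,2},\quad D_0^1=\{f\in L^6:\nabla f\in L^2\}.
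$$
Given $q\in(3,6]$, a \emph{strong solution on $[0,T]$} satisfies \eqref{mass}--\eqref{temp} almost everywhere and has the regularity
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\qquad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
It is \emph{global} if this holds for every finite $T$.

\begin{theorem}\label{thm}
Let $q\in(3,6]$ and $\bar\rho>0$. Suppose that
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\bar\rho,\qquad\theta_0\ge0,\qquad\rho_0\in H^1\cap W^{1,q},\\
\sqrt{\rho_0}\theta_0\in L^2,\qquad(u_0,\theta_0)\in D_0^1\cap D^2,\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+R\nabla(\rho_0\theta_0)=\sqrt{\rho_0}g_1,\\
\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)=\sqrt{\rho_0}g_2,
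\end{gathered}
\end{equation}
with $g_1,g_2\in L^2$. There is $\varepsilon_0=\varepsilon_0(R,\gamma,\mu,\lambda,\kappa)>0$ such that, if
\begin{equation}\label{small}
\mathscr M_0:=\bar\rho\big(\|\rho_0\|_3+\bar\rho^2\|\sqrt{\rho_0}u_0\|_2^2\big)\big(\|\nabla u_0\|_2^2+\bar\rho\|\sqrt{\rho_0}\theta_0\|_2^2\big)\le\varepsilon_0,
\end{equation}
then \eqref{mass}--\eqref{temp} has a unique global strong solution with initial data $(\rho_0,u_0,\theta_0)$.
\end{theorem}

\begin{remark}\label{rem}
(i) Since $0\le c_v\theta_0\le E_0$, we have $\mathscr M_0\le\max\{1,c_v^{-2}\}\mathscr N_0$. Thus Theorem \ref{thm} contains \cite[Theorem 1.1]{Li}.

(ii) Condition \eqref{small} forces $\sqrt{\rho_0}u_0\in L^2$. This is clear if its last factor is positive, and otherwise $u_0=0$.

(iii) No novelty is claimed for the statement. We quote the result of \cite{Wen} from its description in \cite{XZ}, and the step-by-step comparison below is with \cite{Li}.
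\end{remark}

As in \cite{Li}, the task is to bound $\|\rho\|_\infty$ and $\|\nabla u\|_2$. The conclusion then follows from the two results that are also quoted there, the local theory of \cite{CK} and the blow-up criterion of \cite{HL13}. Neither of them involves smallness. Li obtains the bounds from five coupled estimates, which he closes by a continuity argument for a product of suprema. We shorten this in three ways.

First, we use the scaling in the proof. The system has a two-parameter group of scalings. With it we make $\bar\rho=1$ and make \emph{both} brackets in \eqref{small} small. The energy identities can then simply be added, and every nonlinear term is at most $C\|\nabla u\|_2$ times the total dissipation. The equation for the total energy is no longer needed, nor is the multiplier $|u|^2u$, which is the source of the condition $2\mu>\lambda$. The identities themselves are known, see \cite{WZ,Li}, and an energy of the same form was used in \cite{WZ} to prove decay for small mass.

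Second, we bound the density at each particle by its own initial value, and not merely by $\|\rho_0\|_\infty$. Since the flow transports the measure $\rho\,dx$, the $L^3$ bound follows in one line. This removes the equation for $\rho^3$ and its estimates, which are the central step of \cite{Li}.

Third, the pointwise bound uses no commutator theorem for Riesz transforms. It rests, as in \cite{WZ,Li}, on the idea of Lions \cite{Lions} and Desjardins \cite{Des} of writing the effective viscous flux as a material derivative plus a quadratic remainder. We estimate the remainder directly from its kernel and the H\"older continuity of $u$, a device taken from Hoff \cite{Hoff} and Suen--Hoff \cite{SH}.

Below, $C$ denotes positive constants that depend only on $R,\gamma,\mu,\lambda$, and $\kappa$.

\section{A priori estimates}

We start from the local existence theorem of Cho--Kim \cite{CK}.

\begin{proposition}\label{local}
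If \eqref{data} holds, then for some $T_*>0$ the system \eqref{mass}--\eqref{temp} has a unique strong solution on $[0,T_*]$ with initial data $(\rho_0,u_0,\theta_0)$.
\end{proposition}

In this section, $(\rho,u,\theta)$ is a strong solution on $[0,T]$ whose data satisfy \eqref{data} and
$$
\mathcal I_0:=\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla u_0\|_2^2+\|\sqrt{\rho_0}\theta_0\|_2^2<\infty .
$$
We first recall the standard facts that justify our computations when the mass is infinite.

By \eqref{class}, $u$ is bounded and $\nabla u\in L^2(0,T;L^\infty)$. The flow defined by $X_t(y,t)=u(X(y,t),t)$, $X(y,0)=y$, is therefore a bi-Lipschitz change of variables. By \eqref{mass},
\begin{equation}\label{flow}
\begin{gathered}
\rho(X(y,t),t)=\rho_0(y)\exp\Big(-\int_0^t\dv u(X(y,s),s)\,ds\Big),\\
\int\rho f\,dx=\int\rho_0(y)f(X(y,t),t)\,dy .
\end{gathered}
\end{equation}
Hence, by Fubini's theorem,
\begin{equation}\label{transport}
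\int\rho f\,dx\,\Big|_0^t=\int_0^t\!\!\int\rho\dot f\,dx\,ds
\end{equation}
for every continuous $f\in W^{1,1}_{\rm loc}(\mathbb R^3\times[0,T])$ with $\rho_0f(\cdot,0)\in L^1$ and $\rho\dot f\in L^1(0,T;L^1)$. For $v=u$ or $v=\theta$, Minkowski's inequality in the variable $y$ gives $\|\sqrt\rho v\|_2\le\|\sqrt{\rho_0}v_0\|_2+\int_0^T\|\sqrt\rho\dot v\|_2\,dt<\infty$, so \eqref{transport} applies to $f=|v|^2$.

Next, $\int f\dv V\,dx=-\int V\cdot\nabla f\,dx$ whenever $f\in D_0^1$, $V\in H^1$, and $f\dv V\in L^1$. Indeed, a cut-off at radius $r$ produces an error of at most $C\|f\|_6\|V\|_{L^2(|x|>r)}$.

Finally, $\theta\ge0$, and so $p\ge0$. This follows from Gronwall's inequality, since testing \eqref{temp} with $\theta_-=\min\{\theta,0\}$ gives
$$
\frac{c_v}2\frac d{dt}\|\sqrt\rho\theta_-\|_2^2+\kappa\|\nabla\theta_-\|_2^2\le R\|\dv u\|_\infty\|\sqrt\rho\theta_-\|_2^2 .
$$

\subsection{Energy and density inequalities}

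In this subsection we assume that
\begin{equation}\label{H}
\|\rho\|_\infty\le2\quad\text{and}\quad\|\rho\|_3\le2\qquad\text{on }[0,T].
\end{equation}
Set $\nu=2\mu+\lambda$, $G=\nu\dv u-p$, $\omega=\nabla\times u$, and
$$
\mathcal D=\big(\mu\|\nabla u\|_2^2+\|\sqrt\rho\dot u\|_2^2+\kappa\|\nabla\theta\|_2^2\big)^{1/2}.
$$
Then \eqref{mom} reads
\begin{equation}\label{hodge}
\rho\dot u=\nabla G-\mu\nabla\times\omega .
\end{equation}
The two terms on the right are orthogonal in $L^2$, and $\dv\omega=0$. Thus
$$
\|\nabla G\|_2^2+\mu^2\|\nabla\omega\|_2^2=\|\rho\dot u\|_2^2\le2\mathcal D^2 .
$$
By \eqref{H} and the H\"older and Sobolev inequalities,
\begin{equation}\label{rhof}
\|\rho f\|_2+\|\rho f\|_6\le4\|f\|_6\le C\|\nabla f\|_2,\qquad f\in D_0^1 .
\end{equation}
In particular, $\|p\|_2+\|p\|_6\le C\|\nabla\theta\|_2$. The div-curl estimate now gives
$$
\|\nabla u\|_6\le C(\|\dv u\|_6+\|\omega\|_6)\le C(\|\nabla G\|_2+\|p\|_6+\|\nabla\omega\|_2)\le C\mathcal D .
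$$
By interpolation and the embedding $W^{1,6}\subset L^\infty$, we conclude that
\begin{equation}\label{ell}
\|\nabla G\|_2+\|p\|_3+\|\nabla u\|_3+\|\nabla u\|_6+\|u\|_\infty\le C\mathcal D .
\end{equation}

\begin{proposition}\label{energy}
There is $\eta=\eta(R,\gamma,\mu,\lambda,\kappa)>0$ such that, if \eqref{H} holds and $\|\nabla u\|_2\le\eta$ on $[0,T]$, then
$$
\sup_{0\le t\le T}\|\nabla u\|_2^2+\int_0^T\mathcal D^2\,dt\le C\mathcal I_0 .
$$
\end{proposition}

\begin{proof}
Put $F=\mathcal Q(\nabla u)-p\dv u$. All the nonlinear terms below are covered by the following consequence of \eqref{ell}:
\begin{equation}\label{nonlin}
\begin{split}
\|u\cdot\nabla u\|_2+\|pu\|_2+\|F\|_{6/5}
&\le C(\|u\|_6+\|\nabla u\|_2)(\|\nabla u\|_3+\|p\|_3)\\
&\le C\|\nabla u\|_2\,\mathcal D .
\end{split}
\end{equation}

Testing \eqref{mom} with $u$ and \eqref{temp} with $\theta$, we get
\begin{align}
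\frac12\frac d{dt}\|\sqrt\rho u\|_2^2+\mu\|\nabla u\|_2^2&\le\int p\dv u\,dx\le C\|\nabla\theta\|_2\,\mathcal D,\label{e1}\\
\frac{c_v}2\frac d{dt}\|\sqrt\rho\theta\|_2^2+\kappa\|\nabla\theta\|_2^2&=\int F\theta\,dx\le C\|\nabla u\|_2\,\mathcal D^2.\label{e2}
\end{align}
By \eqref{class}, $G$ and $\omega$ belong to $H^1(0,T;L^2)$. Test \eqref{hodge} with $u_t=\dot u-u\cdot\nabla u$ and use $\nu\dv u_t=G_t+p_t$. This gives
\begin{equation}\label{e3}
\begin{split}
&\frac12\frac d{dt}\Big(\mu\|\omega\|_2^2+\frac1\nu\|G\|_2^2\Big)+\|\sqrt\rho\dot u\|_2^2\\
&\qquad=\int\rho\dot u\cdot(u\cdot\nabla u)\,dx-\frac1\nu\int p_tG\,dx .
\end{split}
\end{equation}
By \eqref{mass} and \eqref{temp}, $p_t=-\dv(pu)+(\gamma-1)(\kappa\Delta\theta+F)$. Therefore
$$
\Big|\int p_tG\,dx\Big|\le C\big(\|pu\|_2+\|\nabla\theta\|_2+\|F\|_{6/5}\big)\|\nabla G\|_2 .
$$
In view of \eqref{ell} and \eqref{nonlin}, the right side of \eqref{e3} is at most $C\|\nabla\theta\|_2\mathcal D+C\|\nabla u\|_2\mathcal D^2$.

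For $M\ge1$, define
$$
\mathcal E=\|\sqrt\rho u\|_2^2+\mu\|\omega\|_2^2+\frac1\nu\|G\|_2^2+Mc_v\|\sqrt\rho\theta\|_2^2 .
$$
Adding \eqref{e1}, \eqref{e3}, and $M$ times \eqref{e2}, we obtain
$$
\frac12\mathcal E'+\mathcal D^2+(M-1)\kappa\|\nabla\theta\|_2^2\le C_1\|\nabla\theta\|_2\,\mathcal D+C_1M\|\nabla u\|_2\,\mathcal D^2,
$$
with $C_1=C_1(R,\gamma,\mu,\lambda,\kappa)$. The first term on the right is at most $\frac14\mathcal D^2+C_1^2\|\nabla\theta\|_2^2$. The choices $M=1+C_1^2/\kappa$ and $\eta=1/(4C_1M)$ thus yield
$$
\mathcal E'+\mathcal D^2\le0 .
$$
Since $\|\nabla u\|_2^2=\|\omega\|_2^2+\nu^{-2}\|G+p\|_2^2$ and $\|p\|_2\le C\|\sqrt\rho\theta\|_2$, we have $\|\nabla u\|_2^2\le C\mathcal E$ and $\mathcal E(0)\le C\mathcal I_0$. Integration in time finishes the proof.
\end{proof}

The next proposition controls both norms in \eqref{H} at once.

\begin{proposition}\label{density}
If \eqref{H} holds, then for all $y\in\mathbb R^3$ and $t\in[0,T]$,
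\begin{equation}\label{pointwise}
\rho(X(y,t),t)\le\Lambda\rho_0(y),
\end{equation}
where
$$
\Lambda=\exp\Big(C\sup_{0\le t\le T}\|\nabla u\|_2+C\int_0^T\mathcal D^2\,dt\Big).
$$
Consequently, $\|\rho\|_\infty\le\Lambda\|\rho_0\|_\infty$ and $\|\rho\|_3\le\Lambda\|\rho_0\|_3$ on $[0,T]$.
\end{proposition}

\begin{proof}
For any $\xi\in\mathbb R^3$, splitting the integrals at $|\xi-x|=1$ and using H\"older's inequality gives
\begin{equation}\label{kernel}
\begin{split}
\int|\xi-x|^{-2}|f(x)|\,dx&\le C(\|f\|_6+\|f\|_2),\\
\int|\xi-x|^{-5/2}|f(x)|\,dx&\le C(\|f\|_\infty+\|f\|_2).
\end{split}
\end{equation}
Let $K(z)=z/(4\pi|z|^3)$ be the gradient of the fundamental solution of the Laplacian. By \eqref{hodge}, $\Delta G=\dv(\rho\dot u)$. By \eqref{class}, $G\in L^2(0,T;W^{1,q})$ and $\rho\dot u\in L^2(0,T;L^2\cap L^6)$. Hence, for almost every $t$ and all $\xi$,
\begin{equation}\label{rep}
G(\xi,t)=\int K(\xi-x)\cdot(\rho\dot u)(x,t)\,dx,
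\end{equation}
because both sides are continuous, vanish at infinity, and have the same Laplacian.

Fix $y$, let $\xi=\xi(t)=X(y,t)$, and define
\begin{align*}
\Phi(t)&=\int K(\xi-x)\cdot(\rho u)(x,t)\,dx,\\
J(t)&=\sum_{i,j}\int(\partial_iK_j)(\xi-x)\,\big(u_i(\xi,t)-u_i(x,t)\big)\,(\rho u_j)(x,t)\,dx .
\end{align*}
We have $|\nabla K(z)|\le C|z|^{-3}$ and, by Morrey's inequality, $|u(\xi,t)-u(x,t)|\le C\|\nabla u\|_6|\xi-x|^{1/2}$. So \eqref{kernel}, \eqref{rhof}, and \eqref{ell} show that both integrals converge absolutely, with
\begin{equation}\label{PhiJ}
\begin{split}
|\Phi|&\le C(\|\rho u\|_6+\|\rho u\|_2)\le C\|\nabla u\|_2,\\
|J|&\le C\|\nabla u\|_6(\|\rho u\|_\infty+\|\rho u\|_2)\le C\mathcal D^2 .
\end{split}
\end{equation}

Formula \eqref{transport} for $f=K(\xi(t)-x)\cdot u(x,t)$, together with \eqref{rep}, reads
\begin{equation}\label{path}
\Phi(t)-\Phi(0)=\int_0^t\big(G(\xi(s),s)+J(s)\big)\,ds .
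\end{equation}
To justify this, apply \eqref{transport} with $K$ replaced by the smooth kernel $K_\epsilon(z)=z/(4\pi(|z|^2+\epsilon^2)^{3/2})$. We have $|K_\epsilon|\le C|z|^{-2}$ and $|\nabla K_\epsilon|\le C|z|^{-3}$ uniformly in $\epsilon$. The bounds above therefore provide integrable majorants, and \eqref{path} follows by dominated convergence as $\epsilon\to0$.

Since $\nu\dv u=G+p\ge G$, we deduce from \eqref{path} that
$$
-\nu\int_0^t\dv u(\xi(s),s)\,ds\le\Phi(0)-\Phi(t)+\int_0^tJ\,ds .
$$
Now \eqref{flow} and \eqref{PhiJ} give \eqref{pointwise}. The $L^\infty$ bound follows because $X(\cdot,t)$ is onto. The $L^3$ bound follows from $\Lambda\ge1$ and
\[
\int\rho^3\,dx=\int\rho_0(y)\,\rho(X(y,t),t)^2\,dy\le\Lambda^2\int\rho_0^3\,dy .\qedhere
\]
\end{proof}

\subsection{Uniform a priori estimates}

We now remove the assumption \eqref{H}.

\begin{proposition}\label{close}
Let $\eta$ be as in Proposition \ref{energy}. There is $\delta=\delta(R,\gamma,\mu,\lambda,\kappa)\in(0,1]$ such that, if
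\begin{equation}\label{normal}
\|\rho_0\|_\infty\le1,\qquad\|\rho_0\|_3\le1,\qquad\mathcal I_0\le2\delta,
\end{equation}
then $\|\rho\|_\infty\le2$ and $\|\nabla u\|_2\le\eta$ on $[0,T]$.
\end{proposition}

\begin{proof}
By \eqref{class}, the function
$$
N(t)=\max\big\{\|\rho\|_\infty,\ \|\rho\|_3,\ 2\eta^{-1}\|\nabla u\|_2\big\}
$$
is continuous, and $N(0)\le1$ if $\delta\le\eta^2/8$. Suppose that $N$ reaches the value $2$, and let $\tau$ be the first time it does so. Propositions \ref{energy} and \ref{density} apply on $[0,\tau]$ and give
$$
N(\tau)\le\max\big\{e^{C\sqrt\delta},\ C\sqrt\delta\big\}.
$$
Fix $\delta$ so small that the right side is less than $2$. Then no such $\tau$ exists, and $N<2$ on $[0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We use the Serrin-type criterion of Huang--Li \cite[Theorem 1.2]{HL13}, for the whole space with vacuum far field and with the exponents $(s,r)=(4,6)$. On the viscosities it requires only $\mu>0$ and $2\mu+3\lambda\ge0$.

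\begin{proposition}\label{criterion}
Assume \eqref{data} and $\rho_0|u_0|^4\in L^1$. If the maximal existence time $T^*$ of the strong solution is finite, then
$$
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^4(0,T;L^6)}\big)=\infty .
$$
\end{proposition}

The second hypothesis follows from \eqref{data}, since $\int\rho_0|u_0|^4dx\le\|\rho_0\|_3\|u_0\|_6^4$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
Take $\varepsilon_0=\delta^2$, with $\delta$ from Proposition \ref{close}. Write $\mathscr M_0=AB$, where
$$
A=\|\rho_0\|_3+\bar\rho^2\|\sqrt{\rho_0}u_0\|_2^2,\qquad B=\bar\rho\|\nabla u_0\|_2^2+\bar\rho^2\|\sqrt{\rho_0}\theta_0\|_2^2 .
$$
Both numbers are finite, by \eqref{data} and Remark \ref{rem}(ii).

For $a,b>0$, consider the invertible transformation
$$
(\tilde\rho,\tilde u,\tilde\theta)(x,t)=(a\rho,\ bu,\ b^2\theta)(abx,\ ab^2t).
$$
It multiplies every term of \eqref{mass}, \eqref{mom}, and \eqref{temp} by $a^2b^2$, $a^2b^3$, and $a^2b^4$, respectively. So it maps strong solutions to strong solutions of the same system. It also preserves \eqref{data}, with $\bar\rho$ replaced by $a\bar\rho$. For $a=1/\bar\rho$, we have $\tilde\rho_0\le1$, and a change of variables gives
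$$
\|\tilde\rho_0\|_3+\|\sqrt{\tilde\rho_0}\,\tilde u_0\|_2^2=\frac Ab,\qquad
\|\nabla\tilde u_0\|_2^2+\|\sqrt{\tilde\rho_0}\,\tilde\theta_0\|_2^2=bB .
$$
Since $AB\le\delta^2$, we can make both quantities at most $\delta$: take $b=A/\delta$ if $A>0$, and any small $b$ if $A=0$. It therefore suffices to treat data satisfying \eqref{normal}.

For such data, Proposition \ref{local} provides a unique strong solution on a maximal interval $[0,T^*)$. By Proposition \ref{close} and the Sobolev inequality,
$$
\|\rho\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^4(0,T;L^6)}\le2+C\eta T^{1/4}\qquad\text{for all }T<T^* .
$$
Proposition \ref{criterion} then shows that $T^*=\infty$.
\end{proof}

\end{document}
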